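\documentclass[12pt,letterpaper,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\pf{\noindent{\bf Proof:} \ }
\def\endpf{$\|$ \bigskip}
\def\np{\noindent}
\def\reals{\mathbb{R}}
\def\cX{{\cal X}}
\def\bk{{\bf k}}
\def\tb{{\rm tb}}
\def\rot{{\rm rot}}
\def\slk{{\rm sl}}

\begin{document}
\title{A quantitative Markov Theorem for transverse links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
The transverse Markov Theorem says that transversely isotopic closed braids are related by braid isotopy and positive stabilizations and destabilizations. We bound the number of strands needed on the way in terms of the number $n$ of strands of the given braids. The bound is linear in $n$ for each hyperbolic link type and polynomial in $n$ for each link type. For knots without symmetries there is a bound that depends on $n$ alone. The main new ingredient is a linear estimate for the twisting of a tight contact structure along the edges of an Epstein-Penner decomposition. We use methods of Colin, Giroux and Honda \cite{CGH}, and theorems of Dynnikov and Prasolov \cite{DP13,DP26}, Lackenby \cite{La26}, and Birman and Menasco \cite{BM06a}.
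\end{abstract}

\tableofcontents

\section{Introduction}
\label{section:intro}

Give $\reals^3\subset S^3$ the standard contact structure $\ker(dz+\rho^2d\theta)$. A closed braid about the $z$-axis determines a transverse link. The Transverse Markov Theorem of Wrinkle \cite{Wr} and of Orevkov and Shevchishin \cite{OS} states that two closed braids determine the same transverse link exactly when they are related by braid isotopy and finitely many positive stabilizations and destabilizations. It does not say how many strands the intermediate braids may need. We prove the following.\\

\np {\bf Quantitative Transverse Markov Theorem (QTMT): Let $X_1$ and $X_2$ be transversely isotopic closed braids of link type $\cX$, each with at most $n$ strands. Then positive stabilizations turn them into two closed braids, with at most $\Phi$ strands, that differ by braid isotopy and exchange moves. In particular, $X_1$ and $X_2$ are related by braid isotopy and positive stabilizations and destabilizations through braids with at most $\Phi+1$ strands. One may take:
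\begin{enumerate}
\item[(a)] $\Phi=C_{\cX}\,n$, with $C_{\cX}$ a constant, if $\cX$ is hyperbolic;
\item[(b)] $\Phi=p_{\cX}(n)$, with $p_{\cX}$ a polynomial, if $\cX$ is any link type;
\item[(c)] $\Phi=f(n)$, with $f$ independent of $\cX$, if $\cX$ is a knot type with trivial symmetry group.
\end{enumerate}}

Symmetries are required to preserve the orientations of both $S^3$ and the knot. None of the bounds involves the number of crossings of $X_1$ or $X_2$, or the isotopy between them. We also show that $\Phi-n$ cannot be bounded by a universal constant. We do not compute $C_{\cX}$, $p_{\cX}$ or $f$, and we do not know whether (a) or (c) holds for all link types.\\

The proof has two parts. A positive stabilization leaves the transverse type of a closed braid alone, but it stabilizes the transverse type of the mirror image. In the first part we use this, and the work of Dynnikov and Prasolov on grid diagrams, to reduce the QTMT to a question about the mirrors. The question is how many stabilizations are needed to make a {\em given} smooth isotopy of Legendrian links into a Legendrian isotopy. In the second part we answer it. For a hyperbolic link, the number is controlled by the twisting of the contact planes along the edges of an ideal polyhedral decomposition. If that twisting were too large, the dihedral angles would force a Legendrian shortcut for some edge.\\

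Section \ref{section:background} collects what we need about Legendrian links and grid diagrams. Sections \ref{section:I} and \ref{section:II} contain the two parts. In Section \ref{section:main} we combine them, and we deduce linear bounds for the classical Markov Theorem and for grid moves.\\

{\bf Remark:} Pavelescu \cite{Pa} extended the Transverse Markov Theorem to open books, and Ng and Thurston \cite{NT} reproved it with grid diagrams. Neither version is quantitative. Birman and Menasco proved a topological Markov Theorem Without Stabilization \cite{BM06a} and asked for a transverse one \cite{BM06b}. Part (c) is a step in that direction and rests on their theorem. Dynnikov and Prasolov \cite{DP26} showed that transverse isotopy is decidable, which yields a computable bound in terms of the two braid words. Lackenby \cite{La26} proved a polynomial bound on Reidemeister moves for each link type, and part (b) rests on his theorem. Part (a) uses neither \cite{BM06a} nor \cite{La26}.

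Several ideas in Section \ref{section:II} are borrowed. Minimizing the twisting of edges, straightening the faces, and bounding the holonomy around a cell come from Colin, Giroux and Honda \cite{CGH}. Their finiteness theorem for Legendrian knots treats one Thurston-Bennequin number at a time, while our estimate is uniform in that number. Using angles to exclude normal tori goes back to Casson and Lackenby \cite{La00}. Moving a link to a separated copy of itself is modelled on \cite{BM02}.

\section{Background on marked links and grid diagrams.}
\label{section:background}

Links lie in $S^3$, are oriented, and have numbered components. Contact structures are positive and cooriented. We use convex surface theory as in \cite{Gi,Ho}. Fix a smooth link $K$ with $\mu$ components. The letter $C$ denotes a constant that depends only on $K$ and may change from line to line.\\

A {\em marking} of a link $L$ is an isotopy class of diffeomorphisms $(S^3,K)\to(S^3,L)$ that preserve all orientations and the numbering. The markings of $K$ itself form its {\em symmetry group}. An isotopy of links transports markings. Two marked Legendrian links are {\em equivalent} if a Legendrian isotopy takes one to the other together with its marking. The positive and negative stabilizations of a component are well defined on equivalence classes, and they commute.

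Pulling back the standard structure by a marking gives a tight contact structure for which $K$ is Legendrian. Conversely, such a structure determines a marked Legendrian link up to equivalence, because the tight structure on $S^3$ is unique and has a connected contactomorphism group \cite{El}. Isotopies of $S^3$ that preserve $K$ do not change the equivalence class.\\

\np {\bf Definitions:} The {\em depth} of a Legendrian link $L$ is the largest value of $|\rot_c|-\tb_c$ over its components $c$. Let $E$ be a positive odd integer that is at least the depth. Stabilize each component $(E+\tb_c-\rot_c)/2$ times positively and $(E+\tb_c+\rot_c)/2$ times negatively. The result $L^E$ has $\tb_c=-E$ and $\rot_c=0$ for all $c$. For marked links we write $L\sim_E L'$ if $L^E$ and $L'^E$ are defined and equivalent.\\

The relation $\sim_E$ is transitive and persists when $E$ increases. By Bennequin's inequality \cite{Be}, $\tb_c+|\rot_c|\le C$. So if $\tb_c\ge -s$ for all $c$, the depth is at most $2s+C$.

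A {\em disc move} changes a link inside a ball that meets it, before and after, in one unknotted arc. It transports markings by a diffeomorphism supported in the ball. The choice does not matter, since a diffeomorphism of the ball that fixes the boundary and preserves an unknotted arc is isotopic to the identity through such maps. Up to deformation, every isotopy is a sequence of disc moves.

\begin{lemma}
\label{lemma:disc}
{\bf (The disc lemma)}: If marked Legendrian links $L$ and $L'$ differ by a disc move, then $L\sim_E L'$ whenever $L^E$ and $L'^E$ are defined.
\end{lemma}

\pf As in \cite{EH03}, a small isotopy makes the boundary of the ball a standard convex sphere meeting the link in two points. The ball is then standard, and the two arcs are Legendrian connected summands, that is, long Legendrian unknots. Perform all the stabilizations of their component inside the ball. The resulting long unknots have the same $\tb$ and $\rot$, so by \cite{EF} they are Legendrian isotopic inside the ball. Such an isotopy respects the markings. \endpf

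In particular, any two marked Legendrian links of type $K$ satisfy $L\sim_EL'$ for some $E$. This is the theorem of Fuchs and Tabachnikov \cite{FT}.\\

A grid diagram $R$ determines a closed braid $B(R)$, a Legendrian link $L_+(R)$, and a Legendrian link $L_-(R)$ of the mirror type. Every closed braid is some $B(R)$. The positive transverse push-offs of $L_+(R)$ and $L_-(R)$ are $B(R)$ and its mirror image. The size of $R$ is $-\tb(L_+(R))-\tb(L_-(R))$. We call the size-preserving grid moves {\em commutations}; they are the exchange moves of \cite{DP26}. They preserve $L_\pm(R)$, and they change $B(R)$ by braid isotopy and braid exchange moves. The four grid stabilizations act as follows, up to isotopy \cite{NT}.

\begin{center}
\begin{tabular}{c|ccc}
 & $B(R)$ & $L_+(R)$ & $L_-(R)$\\ \hline
NE & unchanged & unchanged & negative stab.\\
SW & positive stab. & unchanged & positive stab.\\
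SE & unchanged & negative stab. & unchanged\\
NW & negative stab. & positive stab. & unchanged
\end{tabular}
\end{center}

Every grid move is an isotopy, so it transports markings. We need four known facts.

\begin{enumerate}
\item[(G1)] $B(R_1)$ and $B(R_2)$ are transversely isotopic if and only if $R_1$ and $R_2$ are related by commutations and by NE, SW and SE (de)stabilizations \cite{OST,NT}.
\item[(G2)] If the marked links $L_+(R_1)$ and $L_+(R_2)$ are equivalent, then commutations and NE and SW (de)stabilizations take $R_1$ to $R_2$ together with its marking. The same holds for $L_-$ with SE and NW. This is stated in \cite{OST} without markings. The proof there follows a given Legendrian isotopy move by move, so it respects them.
\item[(G3)] If one marked diagram can be taken to another by commutations and NE and SW (de)stabilizations, and also by commutations and SE and NW (de)stabilizations, then this can be done by commutations alone (\cite[Section 4]{DP26}, extending \cite{DS}).
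\item[(G4)] Any two Legendrian links of mirror link types are, as unmarked links, $L_+(R)$ and $L_-(R)$ for a single $R$ \cite[Theorem 7]{DP13}.
\end{enumerate}

\section{Part One of the QTMT}
\label{section:I}

Negative Legendrian stabilizations cost no strands. Call two marked Legendrian links {\em negatively equivalent} if they become equivalent after negative stabilizations. The first lemma removes the length of the braid word from the problem.

\begin{lemma}
\label{lemma:depth}
{\bf (The depth lemma)}: Let $L$ be a marked Legendrian link of type $K$ whose positive push-off is a closed braid with at most $n$ strands. Then $L$ is negatively equivalent to a marked link of depth at most $Cn$.
\end{lemma}

\pf Let $S$ be a fixed Seifert surface for $K$, carried along by markings. For a component $c$, let $t_c$ be the twisting of the contact planes along $c$ relative to $S$. It differs from $\tb_c$ by a constant. Among the links negatively equivalent to $L$ that have all $t_c\le-1$, choose one that minimizes $t=-\sum t_c$.

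Make $S$ convex, with positive and negative regions $S_\pm$. The dividing set contains $t$ arcs, so
$$\chi(S_+)+\chi(S_-)=\chi(S)+t,\qquad \chi(S_+)-\chi(S_-)=\rot .$$
A component of $S_-$ that is a half-disc along $c$ gives a negative destabilization of $c$ if $t_c\le-2$ (see \cite{EH01}). By minimality there are at most $\mu$ such half-discs. By tightness, every other disc component of $S_-$ contains at least two of the $t$ arcs of $S_-\cap\partial S$. Hence $\chi(S_-)\le(t+\mu)/2$, and so $\rot\ge\chi(S)-\mu$.

The push-off has self-linking number $\slk=-t-\rot$. The self-linking numbers of a closed braid and its mirror add up to minus twice the number of strands. Bennequin's inequality for the mirror therefore gives $-\slk\le 2n-\chi(S)$. We conclude that $t\le 2n-2\chi(S)+\mu$. Each $t_c$ is at least $-t$, so the depth is at most $Cn$. \endpf

\begin{lemma}
\label{lemma:mirror}
{\bf (The mirror lemma)}: Let $X_1=B(R_1)$ and $X_2=B(R_2)$ be transversely isotopic. Then $R_1$ and $R_2$ have markings with the following property. Suppose that $L_-(R_1)$ and $L_-(R_2)$ become negatively equivalent after at most $r$ positive stabilizations of each. Then, after at most $r$ positive stabilizations of each, $X_1$ and $X_2$ differ by braid isotopy and exchange moves.
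\end{lemma}

\pf Mark $R_1$ arbitrarily, and transport the marking to $R_2$ along the moves given by (G1). By the table, $L_+(R_1)$ and $L_+(R_2)$ are negatively equivalent. Apply SE stabilizations to both diagrams until these two links are equivalent. This changes neither the braids nor the marked links $L_-(R_i)$.

By hypothesis, we can next apply NE stabilizations, and at most $r$ SW stabilizations to each diagram, until the links $L_-(R_i)$ are equivalent. This leaves the marked links $L_+(R_i)$ alone, and it changes each braid by at most $r$ positive stabilizations. By (G2) and (G3), the two diagrams now differ by commutations. \endpf

\section{Part Two of the QTMT.}
\label{section:II}

We now bound the number of stabilizations in the theorem of Fuchs and Tabachnikov.

\begin{proposition}
\label{prop:legendrian}
Let $L$ and $L'$ be marked Legendrian links of type $K$ and of depth at most $s$, where $s\ge1$. Then $L\sim_EL'$ for some $E$ that is bounded by a polynomial in $s$ depending only on $K$. If $K$ is hyperbolic, we may take $E\le Cs$.
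\end{proposition}

Until Section \ref{subsection:other} we assume that $K$ is hyperbolic. We fix a decomposition of its complement into finitely many convex ideal polyhedra \cite{EP}.

\subsection{A model near the link and the edges}
\label{subsection:model}

On $\reals^3$ let $\omega=\cos z\,dx-\sin z\,dy$. We call $z$ the {\em height}. Vertical lines are Legendrian, and along them the contact planes make one full left twist per height $2\pi$. The contact structure is preserved by horizontal translations and dilations, by rotations about the $z$-axis combined with suitable vertical translations, and by $(x,y,z)\mapsto(x,-y,-z)$. We call the compositions of these maps {\em similarities}.

An immersed plane curve with tangent angle $\vartheta$ has Legendrian {\em lifts}, given by $z\equiv\pi/2-\vartheta \pmod\pi$. We will use two properties of a lift. First, a left turn of the curve lowers the lift by the angle of the turn. Second, along the lift the contact planes are tangent to the vertical strip over the curve.\\

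Identify a tubular neighborhood $N^+$ of $K$ with copies of $D^2\times\reals/2\pi\mathbb{Z}$, using the zero framing of each component, and give it the form $\omega$. Let $N\subset N^+$ be the neighborhood of half the radius. We may assume that the edges of the decomposition meet $N^+$ in horizontal Legendrian rays ending at distinct points of $K$.

Extend $\ker\omega$ to a contact structure $\eta$ on a neighborhood of $N^+$ and the edges, so that the edges are Legendrian. Around the part of each edge $e$ outside the interior of $N$, choose coordinates in which $\eta=\ker\omega$ and $e$ is vertical. Let $U$ be the union of $N$ and thin round tubes about the edges. In the tube about $e$ choose a cylinder $Z_e=D^2\times[0,2\pi]$ outside $N^+$. For each component $c$ of $K$ choose a cylinder $Z_c=D^2\times I\subset N^+$ that misses the edges.

Let $\bk=(k_a)$ be a vector of non-negative integers indexed by the edges and the components, with sum $|\bk|$. Define $\eta(\bk)$ by stretching the height coordinate in each $Z_a$ by $2\pi k_a$. This inserts $k_a$ left twists. An $\eta$-Legendrian curve that meets the cylinders in vertical segments is Legendrian for every $\eta(\bk)$.\\

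\np {\bf Definition:} A tight contact structure on $S^3$ has {\em type $\bk$} if it equals $\eta(\bk)$ near $K$, every edge is Legendrian, and along every edge it twists as many times as $\eta(\bk)$ does.

\begin{lemma}
\label{lemma:model}
{\bf (The model lemma)}: A marked Legendrian link with all $\tb_c\le-1$ is represented by a structure of some type $\bk$, with $k_c=-1-\tb_c$. A structure of type $\bk$ can be made equal to $\eta(\bk)$ on $U$ by an isotopy that preserves $K$ and the edges.
\end{lemma}

\pf For the first claim, apply the Legendrian neighborhood theorem to $K$. Then approximate the edges by Legendrian arcs, keeping their ends fixed, and stabilize them until they twist at least as much as in $\eta$.

For the second, radial contraction of $N^+$ preserves $\eta(\bk)$ and the edges. So we can make the structure equal to $\eta(\bk)$ on $N^+$. The relative neighborhood theorem then makes it equal to $\eta(\bk)$ near the edges as well. It remains to squeeze the tubes into this neighborhood. Put $q=x\cos z-y\sin z$ and $p=-x\sin z-y\cos z$, so that $\omega=dq-p\,dz$. For a positive function $\lambda(z)$, the map
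$$(z,q,p)\mapsto(z,\lambda q,\lambda p+\lambda'q)$$
is a contactomorphism, and it is a dilation where $\lambda$ is constant. Take $\lambda=1$ near $N$, and let $\lambda$ decrease inside $N^+$ to a small constant. We can bound $\lambda'$ independently of that constant. So if the tubes were chosen thin enough at the start, we get a contact embedding of $U$ into the region where the two structures agree. It is isotopic to the inclusion, fixing $K$ and the edges. Extend this isotopy to $S^3$ and pull back. \endpf

\begin{lemma}
\label{lemma:shrinking}
{\bf (The shrinking lemma)}: If $L$ and $L'$ are represented by structures of types $\bk$ and $\bk'$, then $L\sim_EL'$ for some $E\le C(1+|\bk|+|\bk'|)$.
\end{lemma}

\pf We first make some choices that depend only on $K$. Take a small ball $B\subset U$ that misses $K$ and the cylinders. Take a sequence of disc moves $K=K_0,K_1,\dots,K_r$ with $K_r$ in the interior of $B$. We may assume that the union of the $K_j$ is an embedded graph with no vertices in the cylinders. The complement of $U$ is a regular neighborhood of the graph dual to the decomposition. By general position we can therefore push all the $K_j$ into $U$, fixing $K$ and $B$. Make them vertical in the cylinders, and approximate them elsewhere by $\eta$-Legendrian arcs, still fixing $K$.

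Now let $\xi$ and $\xi'$ represent $L$ and $L'$, and equal $\eta(\bk)$ and $\eta(\bk')$ on $U$. Every $K_j$ is Legendrian for both. In $\xi$, the Thurston-Bennequin number of a component of $K_j$ is a constant minus $\sum_a k_a\nu_a$, where $\nu_a$ counts its passages through $Z_a$. So each $K_j$ has depth at most $C(1+|\bk|)$, and likewise in $\xi'$. By Lemma \ref{lemma:disc}, for an $E$ of the required size,
$$(\xi,K)\sim_E(\xi,K_r)\qquad\hbox{and}\qquad(\xi',K)\sim_E(\xi',K_r).$$
The marking of $K_r$ is the same in both cases. Finally, $\xi$ and $\xi'$ agree near $B$ and are tight on the complementary ball. They are isotopic relative to $B$ by \cite{El}, so $(\xi,K_r)$ and $(\xi',K_r)$ are equivalent. \endpf

\subsection{Geometry of the faces}
\label{subsection:faces}

Fix a marked Legendrian link with $-s\le\tb_c\le-1$ for all $c$. Among the structures of all types $\bk$ that represent it, choose $\xi$ to minimize the {\em weight} $W=\sum_ek_e$, summed over the edges. We may assume that $\xi=\eta(\bk)$ on $U$.

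Minimality will be used in the following way. Suppose a diffeomorphism is the identity near $K$, is isotopic to the identity through maps preserving $K$, and takes the edges to Legendrian arcs. Pulling $\xi$ back gives another structure representing the same marked link. So the new arcs, with the transported framings, cannot have fewer left twists on some edges with $k_e>0$ and the same number on the others.\\

Arrange that in each $Z_e$ the faces are vertical half-planes that meet at their hyperbolic dihedral angles. In each face choose a disc $F$ whose boundary lies in $U$ and runs once around the face, following its edges. We require $\partial F$ to meet all the cylinders in vertical segments. Those in the cylinders $Z_e$ are the {\em sides} of $F$, and we place them at half the radius. After a small isotopy of the faces, $\partial F$ is $\eta$-Legendrian, with negative twisting relative to $F$ between consecutive sides. These choices depend only on $K$. Hence $\xi$ makes at most $Cs$ twists along the part of $\partial F$ outside the sides.

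Near a side, $F$ is already a standard collar. By \cite[Proposition 3.1]{Ho} we can make $F$ convex without moving $\partial F$ or these collars. Its dividing set consists of arcs. It meets each side once per height $\pi$, and it meets the rest of $\partial F$ at most $Cs$ times. Call a point of a side {\em inner} if it is more than $2\pi$ from both ends of the side.

No dividing arc joins two inner points of the same side. An innermost such arc would give a bypass. It would extend across the vertical strip between the side and its edge $e$, and would remove a left twist from $e$. Since a side with inner points has $k_e>0$, this contradicts minimality.

It follows that the arcs joining inner points of two given sides are consecutive and parallel. They fill a rectangle, which we call a {\em band}. There are at most $C$ bands, and they cover all but $Cs$ of the total height of the sides.

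Apply Giroux's flexibility theorem, relative to the collars and after trimming height $\pi$ from both ends of each band. We may then assume that each band has the characteristic foliation of a vertical rectangle in $(\reals^3,\ker\omega)$. The foliation determines the germ of $\xi$. So a thin neighborhood of the band has coordinates in which $\xi=\ker\omega$ and the band lies in the plane $y=0$, and these coordinates differ from those of the adjacent cylinders by similarities.\\

A {\em route} is a smooth path in the horizontal coordinates of these charts. It passes alternately through cylinders $Z_e$, within half the radius, and along bands, parallel to the $x$-axis. A route has Legendrian lifts for as long as their heights stay within the bands. Over a route lies a vertical strip, and $\xi$ is tangent to this strip along each lift.

Suppose that a route is closed and that its strip is an annulus $A$. A lift that goes once around $A$ changes height by a constant $h$, the {\em holonomy}. Suppose $h\ne0$, and let $v$ be a vertical arc crossing $A$. If there is room in $A$, we can replace a segment of $v$ of height $m|h|$ by $m$ turns of a lift, and smooth the two corners. We call this {\em spiralling $m$ times}. It has the following effect.

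\begin{enumerate}
\item[(S)] The new arc is Legendrian. It is isotopic in $A$ to the image of $v$ under $m$ Dehn twists, in a direction determined by the sign of $h$. Relative to $A$ it has $m|h|/2\pi$ fewer left twists than $v$, up to a bounded error.
\end{enumerate}

\subsection{The twisting of the edges}
\label{subsection:twisting}

\begin{lemma}
\label{lemma:twisting}
{\bf (The twisting lemma)}: The minimal weight satisfies $W\le Cs$.
\end{lemma}

\pf Suppose not. Then there is a sequence of minimizing structures as above with $W/s\to\infty$. The symbols $O(1)$ and $o(W)$ refer to this sequence.

Divide all heights by $W$. Pass to a subsequence in which the same bands occur, and in which the heights of the cylinders $Z_e$ and of the corners of the bands converge. In the limit each edge is an interval, and the total length is $2\pi$. Each side is divided into finitely many subintervals, which the bands pair by isometries.

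Consider a polyhedron $P$, before its faces are glued. Joining paired points by arcs gives a family of disjoint curves in $\partial P$, which we call {\em leaves}. A finite segment of a leaf that misses the ends of the subintervals can be followed by a route just inside $P$. At each edge this route turns through the exterior dihedral angle. For large $W$ it has a lift whose rescaled heights converge to those of the segment.\\

\np {\bf Step 1: The leaves are closed and short.} Take such a segment that begins and ends on one edge $e$ of $P$ and otherwise meets no edge twice. Suppose its ends are distinct, at distance $\delta>0$. Together with the part of $e$ between them it forms a simple closed curve, which bounds a disc in $\partial P$.

Let the route begin and end on $e$. Its lift is a Legendrian arc in $P$ with $O(1)$ twists relative to $\partial P$. Across the disc it is isotopic to a segment of $e$ of height $\delta W+o(W)$, and this isotopy preserves the framing given by $\partial P$ up to $O(1)$. Replacing that segment by the lift lowers the weight, which is impossible.

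So every such segment closes up. All but finitely many points of the edges start a segment that misses the ends of the subintervals and is long enough to meet some edge twice. Hence, with finitely many exceptions, the leaves are closed curves that meet each edge of $P$ at most once. Over all the polyhedra they form finitely many parallel families $d$, of widths $x_d>0$. For each band, and each of the two sides of its face, the widths of the families that use the band on that side add up to the limiting width of the band.\\

\np {\bf Step 2: The holonomy in a polyhedron is small.} The closed route that follows a family $d$ has a vertical annulus $A$ in $P$ of height $x_dW+o(W)$. Its holonomy $h_d$ is $o(W)$. We claim that
\begin{equation}
\label{eq:holonomy}
\limsup|h_d|\le2\pi .
\end{equation}
Otherwise $|h_d|\ge2\pi+\delta$ along a subsequence, for some $\delta>0$. Push a segment of an edge met by $d$ onto a nearby vertical arc of $A$, at a cost of $O(1)$ twists. Then spiral $m$ times. Since $h_d=o(W)$, there is room to let $m\to\infty$.

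The annulus $A$ is the lateral boundary of a solid cylinder in $P$. Inside that cylinder the $m$ Dehn twists of the arc can be undone by an isotopy, which changes its framing by $m$ full twists. By (S), the new edge is isotopic to the old one and has at least
$$m|h_d|/2\pi-m-O(1)$$
fewer left twists. This is eventually positive, a contradiction.\\

\np {\bf Step 3: Every family surrounds an ideal vertex.} We compute $h_d$. Coorient a leaf of $d$ in $\partial P$, and orient it as the boundary of the correspondingly cooriented disc in $P$. At each edge it meets, measure height by $z$ or $-z$, whichever increases in the direction of the coorientation. At each edge the route turns left through the exterior angle. On crossing a band $a$, the height changes by a constant $b(d,a)$ that comes from the change of coordinates. If $\Theta_d$ is the sum of the exterior angles along $d$, then
$$h_d=\sum_a b(d,a)-\Theta_d .$$

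Reversing the coorientation reverses both the direction of travel and the sign of the heights. So $b(d,a)$ depends only on $a$ and on the side of the face on which $d$ lies. From the two sides, with the same coorientation, the band is crossed in opposite directions, so the two values are opposite. By the last sentence of Step 1, the terms $x_d\,b(d,a)$ cancel when we sum over all families. Thus, for every structure far enough along the sequence,
$$\sum_dx_d\,h_d=-\sum_dx_d\,\Theta_d .$$
With (\ref{eq:holonomy}) this gives $\sum_dx_d(\Theta_d-2\pi)\le0$.

In a convex ideal polyhedron, the exterior angles along a simple cycle of the dual graph add up to at least $2\pi$. Equality holds only if the cycle surrounds a single ideal vertex \cite{Ri}. A leaf that meets each edge at most once gives a union of one or more edge-disjoint simple cycles. Hence every family surrounds a single ideal vertex.\\

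\np {\bf Step 4: Unwinding a cusp.} The widths match across faces, so they are constant around each cusp. They are not all zero. Choose a cusp whose families have width $x>0$. Discs spanning their leaves fit together into a product region $T\times I$, where $T$ is a torus parallel to the cusp. The edges cross it in vertical segments of height $xW+o(W)$, one for each end of an edge at this cusp. We choose the product structure so that it is vertical in our charts. The charts then project onto a ribbon graph in $T$, with a disc for each of these segments, whose complement is a union of discs.

Choose a simple closed route in this ribbon graph that is a meridian of $K$ and passes through the centers of all the discs. Perturb it to disjoint parallel routes $\gamma_v$, one through each center $v$ and through no other. We can do this with total curvature $O(1)$. The routes $\gamma_v$ cross the same bands in the same order and have the same total turning. So they have a common holonomy $h=o(W)$.

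If $h=0$, a lift of $\gamma_v$ is a closed Legendrian meridian of $K$, along which $\xi$ is tangent to $\gamma_v\times I$. This is an unknot with $\tb=0$, which tightness forbids.

So $h\ne0$. Spiral each vertical segment $m$ times in its own annulus $\gamma_v\times I$, with the same $m\to\infty$. By (S), the new edges are isotopic to the images of the old ones under $\tau^{\pm m}$, where $\tau$ is the meridional Dehn twist along $T$. We may take $\tau$ to preserve every annulus $\gamma_v\times I$, and hence the framings that they define. So each segment loses $m|h|/2\pi-O(1)$ left twists. The map $\tau$ is the identity near $K$. Rotating the solid torus bounded by $T$ about its core is an isotopy from $\tau$ to the identity that preserves $K$. Once more we have contradicted minimality. \endpf

\np {\bf Proof of Proposition \ref{prop:legendrian} for hyperbolic $K$:} We may take $s$ odd and replace $L$ and $L'$ by $L^s$ and $L'^s$. By Lemmas \ref{lemma:model} and \ref{lemma:twisting}, they are represented by structures with $|\bk|,|\bk'|\le Cs$. Now apply Lemma \ref{lemma:shrinking}. \endpf

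\subsection{Other link types}
\label{subsection:other}

Here we use the original argument of Fuchs and Tabachnikov \cite{FT}. A generic plane diagram becomes a Legendrian front if we replace its vertical tangencies by cusps and correct each wrong crossing by zigzags. During a generic isotopy, the diagram changes by Reidemeister moves, by births and deaths of pairs of vertical tangencies, and by passages of a vertical tangency through a crossing. Each event changes the front in a small disc, in one of finitely many ways. So each is realized after a universally bounded number of stabilizations. We conclude:

\begin{enumerate}
\item[(FT)] If all the diagrams in an isotopy have at most $m$ crossings and vertical tangencies, then the first and last Legendrian links, marked compatibly with the isotopy, are related by $\sim_E$ for some $E\le Cm$.
\end{enumerate}

\np {\bf Lackenby's Theorem (\cite{La26}):} {\em For each link type there is a polynomial $p$ such that any two of its diagrams, with $c_1$ and $c_2$ crossings, are related by at most $p(c_1)+p(c_2)$ Reidemeister moves.}\\

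\np {\bf Proof of Proposition \ref{prop:legendrian} in general:} Fix a grid diagram $R_0$ for $K$, and a marking of $L_0=L_+(R_0)$. It suffices to compare $L$ with $L_0$. By (G4), there is a grid diagram $R$ with $L_+(R)=L$ and $L_-(R)=L_-(R_0)$ as unmarked links. Its size is at most $Cs$. By Lackenby's Theorem, $R$ and $R_0$ are joined by Reidemeister moves through plane diagrams with at most $m$ crossings, where $m\ge s$ is bounded by a polynomial in $s$. (Moving an arc through the point at infinity can be replaced by sweeping it over the diagram.)

We must also control vertical tangencies. For each Reidemeister move, draw the diagram with $O(m)$ straight segments so that the move takes place in a small disc in a standard way. Consecutive drawings are planar isotopic, and after subdivision they are straight-line drawings of one plane graph with $O(m)$ vertices. Two such drawings are joined by a path of straight-line drawings (Cairns and Thomassen; see \cite{Al}). Rounding corners and perturbing gives an isotopy with $O(m)$ crossings and vertical tangencies at all times.

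By (FT), $L\sim_E L_1$ with $E\le Cm$, where $L_1$ is $L_0$ with some orientation, numbering and marking. It remains to find a constant $E_0$ with $L_1\sim_{E_0}L_0$ for all such $L_1$. The symmetry group of $K$ acts on marked links by changing the marking, and it preserves each relation $\sim_E$. It is finitely generated \cite{DP26}. Choose $E_0$ so that $gL_0\sim_{E_0}L_0$ for each generator $g$. The same then holds for every symmetry. There are only finitely many orientations and numberings, and enlarging $E_0$ takes care of them. \endpf

For part (c) of the QTMT we use the templates of \cite{BM06a}. A {\em block-strand diagram} is a closed braid containing some blocks, into which arbitrary braids may be inserted. A {\em template} is a pair of such diagrams, with an isotopy from one to the other that carries the blocks, and whatever they contain, to the blocks.\\

\np {\bf Markov Theorem Without Stabilization (\cite{BM06a}):} {\em For each $n$ there is a finite set of templates with the following property. Let $X$ be a closed braid with at most $n$ strands, and let $X_0$ be a closed braid of the same type and of minimal braid index. Then $X$ and $X_0$ are related by braid isotopy and these templates, through braids with at most $n$ strands.}

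\begin{lemma}
\label{lemma:template}
{\bf (The template lemma)}: There is a function $r(n)$ such that any two closed braids of the same knot type, with at most $n$ strands each, become transversely isotopic after at most $r(n)$ transverse stabilizations of each.
\end{lemma}

\pf Consider one template. Draw Legendrian approximations of its two diagrams as fronts, as in \cite{NT}. Let each block be a tiny box, containing the front of the inserted braid flattened so that its slopes are near zero. We may keep the boxes tiny and upright throughout the isotopy. The price is that the strands on the two sides of a box may end up twisted in opposite senses, and a braid isotopy removes this twisting.

The argument for (FT) now applies with one more kind of event: a strand passes over or under a box. After adding zigzags to give that strand a slope of the correct sign, this is a Legendrian isotopy, whatever the box contains. Taking positive push-offs, we obtain a number $r_0$ such that, for every choice of inserted braids, the two closed braids become transversely isotopic after at most $r_0$ stabilizations of each. Choose $r_0$ to work for all the templates needed for $n$ strands.

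By the generalized Jones conjecture, proved in \cite{DP13}, the closed braids of a given knot type with at most $n$ strands have self-linking numbers in an interval $[l-2n,l]$, with $l$ odd. Stabilize each of them down to $l-2n-2r_0$. The resulting transverse knot is unchanged by the templates, so it is the same for all these braids. Take $r(n)=n+r_0$. \endpf

\section{Proof of the quantitative transverse Markov Theorem.}
\label{section:main}

\begin{theorem}
\label{theorem:main}
{\bf (The QTMT)}: Let $X_1$ and $X_2$ be transversely isotopic closed braids of link type $\cX$, each with at most $n$ strands. Positive stabilizations turn them into two closed braids, with at most $\Phi$ strands, that differ by braid isotopy and exchange moves. So $X_1$ and $X_2$ are related by braid isotopy and positive stabilizations and destabilizations through braids with at most $\Phi+1$ strands. Here one may take
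\begin{enumerate}
\item[(a)] $\Phi=C_\cX\,n$ if $\cX$ is hyperbolic;
\item[(b)] $\Phi=p_\cX(n)$, a polynomial in $n$, for any $\cX$;
\item[(c)] $\Phi=f(n)$, independent of $\cX$, if $\cX$ is a knot type with trivial symmetry group.
\end{enumerate}
\end{theorem}

\pf Number the components compatibly with the transverse isotopy. Write $X_i=B(R_i)$, mark the $R_i$ as in Lemma \ref{lemma:mirror}, and put $L_i=L_-(R_i)$. Let $K$ represent the mirror of $\cX$. The positive push-off of $L_i$ is the mirror of $X_i$.

By Lemma \ref{lemma:depth}, $L_i$ is negatively equivalent to a marked link $L_i'$ of depth at most $Cn$. By Proposition \ref{prop:legendrian}, $L_1'\sim_EL_2'$, where $E$ is bounded by a polynomial in $n$, and by $Cn$ if $\cX$ is hyperbolic. Since $\tb_c-\rot_c\le C$, forming $L_i'^E$ takes at most $r=\mu(E+C)/2$ positive stabilizations. So $L_1$ and $L_2$ become negatively equivalent after at most $r$ positive stabilizations of each. Lemma \ref{lemma:mirror} gives (a) and (b), with $\Phi=n+r$.

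For (c), apply Lemma \ref{lemma:template} to the mirrors of $X_1$ and $X_2$. A positive Legendrian stabilization induces a transverse stabilization of the positive push-off. Legendrian knots with transversely isotopic positive push-offs have a common negative stabilization \cite{EFM}. So $L_1$ and $L_2$ become negatively equivalent, as unmarked knots, after at most $r(n)$ positive stabilizations of each. Since the symmetry group is trivial, each knot has only one marking. Lemma \ref{lemma:mirror} gives $\Phi=n+r(n)$.

Finally, an exchange move is a composition of braid isotopies, one positive stabilization and one positive destabilization (\cite{BW}; see also \cite{NT}). This accounts for the one extra strand. \endpf

The same proof gives linear bounds in the topological setting.

\begin{proposition}
Let $\cX$ be a hyperbolic link type. There is a constant $C$ with the following properties. Any two closed braids of type $\cX$ with at most $n$ strands are related by braid isotopy and Markov moves through braids with at most $Cn$ strands. Any two grid diagrams of type $\cX$ and size at most $n$ are related by grid moves through diagrams of size at most $Cn$.
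\end{proposition}

\pf Choose grid diagrams $R_1$ and $R_2$ for the braids and mark them arbitrarily. Apply Lemma \ref{lemma:depth} and Proposition \ref{prop:legendrian} both to the links $L_+(R_i)$ and to the links $L_-(R_i)$. Both pairs become equivalent after at most $Cn$ NW and SW stabilizations and some number of NE and SE stabilizations. Conclude with (G2) and (G3).

Now suppose that the diagrams have size at most $n$. The formula for the size, with Bennequin's inequality, shows that all four Legendrian links have depth at most $Cn$. So Lemma \ref{lemma:depth} is not needed, and $Cn$ stabilizations of all four kinds suffice. \endpf

We finish by showing that the number of extra strands is unbounded. A similar use of \cite{ELT} and \cite{DP13}, for grid diagrams, appears in \cite{HK}.

\begin{proposition}
For every $r$ there are two transversely isotopic closed braids, with the same number $n$ of strands, that are not related by braid isotopy and positive stabilizations and destabilizations through braids with at most $n+r$ strands.
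\end{proposition}

\pf By \cite{ELT} there are transverse knots $T_1$ and $T_2$, with the same knot type and self-linking number, that remain distinct after $r$ stabilizations. By (G4) there are grid diagrams with $L_+(R_1)=L_+(R_2)$ such that $L_-(R_i)$ is a Legendrian approximation of $T_i$. The closed braids $B(R_1)$ and $B(R_2)$ are transversely isotopic. They have the same number $n$ of strands, since their self-linking numbers agree and so do those of their mirrors.

To a closed braid with $n'\le n+r$ strands, assign the transverse type of its mirror stabilized $n+r-n'$ times. This is unchanged by braid isotopy and by positive stabilization within the allowed range. It takes different values on $B(R_1)$ and $B(R_2)$. \endpf

\end{document}
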